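\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\def\A{{\mathbb A}}
\def\F{{\mathbb F}}
\def\bP{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\O{{\mathcal O}}
\def\H{{\mathbb H}}
\def\cY{{\mathcal Y}}
\def\Fr{{\mathsf F}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Hyperelliptic jacobians with quadratic multiplication}
\author{Claude}
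\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q\ge5$ be an odd prime power, and let $f$ be an irreducible polynomial of degree $q+1$ with Galois group $\PSL_2(\F_q)$ over a field $K$ of characteristic $p\ne2$. We prove that the endomorphism ring of the jacobian of $y^2=f(x)$ is $\Z$ or a quadratic order, unless the jacobian has a supersingular factor. Such a factor requires that $p\mid q$, or that $(-1)^{(q-1)/2}q$ be a square in $K$ but not in $\F_p$. For sextics with group $\A_5$ we determine exactly which orders occur in each characteristic, and exactly which ground fields and splitting fields admit a supersingular jacobian. We also construct examples with quadratic multiplication whenever $q+1$ is not a power of $2$.
\end{abstract}

\maketitle

%==========================================================
\section{Statement of Results}
%==========================================================
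Throughout, $K$ is a field of characteristic $p\neq2$ (possibly $0$), with algebraic closure $K_a$ and absolute Galois group $\Gal(K)$. For a separable polynomial $f\in K[x]$ we denote by $\Gal(f)$ its Galois group and by $J(C_f)$ the jacobian of the curve $C_f:y^2=f(x)$. For an abelian variety $X$ over $K$, the rings of endomorphisms over $K_a$ and over $K$ are $\End(X)$ and $\End_K(X)$. A superscript $0$ means tensoring with $\Q$, and $X_n$ is the $n$-torsion of $X(K_a)$.

We fix an odd prime power $q\ge5$ and put
$$
G=\PSL_2(\F_q),\quad g=(q-1)/2,\quad q^*=(-1)^gq,\quad D=\Q[t]/(t^2-q^*).
$$
For $\Delta\equiv1\bmod4$, let $\O_\Delta=\Z[t]/(t^2-t+(1-\Delta)/4)$ be the quadratic order of discriminant $\Delta$. We allow $\Delta$ to be a square.

Zarhin \cite{ZarCM,ZarNS} showed that a symmetric or alternating Galois group in degree at least $5$ forces $\End(J(C_f))=\Z$, apart from supersingular cases in characteristic $3$. Elkin \cite{Elkin} treated irreducible sextics with group $\A_5\cong\PSL_2(\F_5)$, assuming that $J(C_f)$ has multiplication over $K$ by a real quadratic field. He proved that $\End_K(J(C_f))$ is then an order of discriminant $5$ modulo $8$, and that either it is the whole endomorphism ring, or the jacobian is supersingular and $p$ does not split in that field.

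In characteristic $0$, Elkin and Zarhin \cite{EZ1,EZ2} considered irreducible $f$ of degree $q+1$ with group $G$, for $q\not\equiv1\bmod8$. They proved that $J(C_f)$ is absolutely simple, with one possible exception: for $q\equiv3\bmod4$ it might be isogenous to a power of an elliptic curve with complex multiplication. In \cite{EZ1} this is ruled out for $q\equiv 3\bmod 8$ over certain fields, including $\Q$. The following theorem removes both this exception and Elkin's hypothesis of real multiplication. It holds for all odd $q\geq 5$ and all $p\ne2$.

\begin{thm}[The Main Theorem]\label{mainthm}
Let $f\in K[x]$ be irreducible and separable of degree $q+1$, with $\Gal(f)\cong G$. Put $X=J(C_f)$. Then $\End_K(X)$ is $\Z$ or an order $\O_\Delta$ with
$$
\Delta\equiv q^*\bmod 8,\qquad \Delta q^*>0,
$$
and exactly one of the following holds.
\begin{itemize}
\item[(i)] $\End(X)=\End_K(X)$. In this case $X$ is absolutely simple unless $q\equiv1\bmod8$ and $\Delta$ is a square.
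\item[(ii)] $p>0$ and $X$ is supersingular. In this case:
\begin{itemize}
\item[(a)] $\End_K^0(X)\cong D$, and $\End_K(X)\cong\O_5$ if $q=5$;
\item[(b)] either $p\mid q$, or $q^*$ is a square in $K$ but not in $\F_p$;
\item[(c)] if $q\equiv1\bmod4$, the splitting field of $f$ lies in a Galois extension of $K$ with group $\SL_2(\F_q)$.
\end{itemize}
\item[(iii)] $q$ is an even power of $p$, and $X$ is isogenous over $K_a$ to $X'\times Y$, where $\End(X')=\Z$ and $Y$ is supersingular of dimension $g/2$.
\end{itemize}
\end{thm}

\begin{cor}
Outcome {\rm(i)} holds if $p=0$. It also holds if $p>0$, $p\nmid q$ and $K$ does not contain $\F_{p^2}$, for instance if $K=\F_p(T)$.
\end{cor}

This explains why the search over $\F_p(T)$ in \cite{Elkin} produced supersingular curves only for $p=5$. In the setting of that paper, $q=5$, the Main Theorem has a full converse.

\begin{thm}\label{convthm}
\begin{itemize}
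\item[(a)] A Galois extension $L/K$ with group $\A_5$ is the splitting field of an irreducible sextic with supersingular jacobian if and only if both of the following hold:
\begin{itemize}
\item[(1)] $p=5$, or $p\equiv\pm2\bmod5$ and $\F_{p^2}\subset K$;
\item[(2)] $L$ lies in a Galois extension of $K$ with group $\SL_2(\F_5)$.
\end{itemize}
Such $L$ exist over every global field that satisfies {\rm(1)}.
\item[(b)] Let $p$ be $0$ or an odd prime. Let $R=\Z$, or $R=\O_\Delta$ with $\Delta>0$ and $\Delta\equiv5\bmod8$. Over some global field of characteristic $p$ there is an irreducible sextic $f$ with $\Gal(f)\cong\A_5$ and $\End(J(C_f))\cong R$.
\end{itemize}
\end{thm}

Quadratic orders, real and imaginary, also occur in arbitrarily large genus. Define the Lucas polynomials by $L_0=2$, $L_1(t)=t$ and $L_{j+1}=tL_j+L_{j-1}$.

\begin{thm}\label{exthm}
\begin{itemize}
\item[(a)] If $q\in\{5,7,9,13,17,25,29,37\}$, there is an irreducible $f$ of degree $q+1$ over $\C(T)$ such that
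$$
\Gal(f)\cong G\quad\text{and}\quad \O_{q^*}\subset\End(J(C_f))\subset D.
$$
\item[(b)] If $p\mid q$ and $q+1$ is not a power of $2$, the same holds over $\overline\F_p(T)$ for
$$
f=\begin{cases}
L_{g+1}(x^2)+L_g(x^2)-Tx,& q\equiv1\bmod4,\\
(x^m+1)^k-Tx,& q\equiv3\bmod4,
\end{cases}
$$
where in the second case $q+1=mk$ with $k\ge3$ odd.
\end{itemize}
In particular, if $q$ is prime, then $\End(J(C_f))$ is the ring of integers of $\Q(\sqrt{q^*})$.
\end{thm}

\begin{rmk}
Outcome (ii) occurs for every $q$ when $p\mid q$ (Example \ref{roquette}). For $q\ge7$ our converse is nevertheless incomplete. We do not decide which $\Delta$ occur, whether any does when $q=2^j-1>7$, whether (ii) occurs with $p\nmid q$, or whether (iii) occurs at all.
\end{rmk}

The Main Theorem rests on the next statement. Put $E=\overline\Q_2$ and $V=V_2(X)\otimes E$, where $V_\ell(X)=T_\ell(X)\otimes\Q_\ell$ is the rational Tate module.

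\begin{thm}\label{auxthm}
Under the hypotheses of Theorem \ref{mainthm}, the algebra $A=\End(X)\otimes E$ is one of
$$
E,\quad E\times E,\quad E\times\Mat_g(E),\quad \Mat_g(E)\times\Mat_g(E),\quad \Mat_{2g}(E).
$$
When $A$ has two simple factors, both isotypic components of $V$ have dimension $g$.
\end{thm}

Section \ref{mainpf} reduces the Main Theorem to the results of Sections \ref{perm}--\ref{ss}. Theorem \ref{convthm} is proved in Section \ref{conv}, and Theorem \ref{exthm} in Sections \ref{corr}--\ref{pos}. In Sections \ref{mainpf}--\ref{ss} we keep the hypotheses of Theorem \ref{mainthm} and assume that $K$ is perfect. This is harmless: passing to the perfect closure changes neither $\Gal(K)$, nor $\End_K(X)$, nor the conditions in (ii).

%==========================================================
\section{Proof of the Main Result}\label{mainpf}
%==========================================================
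\begin{proof}[Proof of Theorem \ref{mainthm}]
The description of $\End_K(X)$ is Lemma \ref{ranklem}. We go through the list of Theorem \ref{auxthm}. Recall that an abelian variety $Y$ with $\dim\End^0(Y)=(2\dim Y)^2$ is supersingular \cite[Lemma 3.1]{ZarCM}.

\smallskip\noindent{\bf Case $A=E$ or $E\times E$.}
All endomorphisms are defined over an extension of degree at most $2$, over which $f$ still has group $G$. By Lemma \ref{ranklem} over that extension, $\End(X)$ is $\Z$ or $\O_\Delta$, and $\End(X)/2\subset\End_G(X_2)$. So $\Gal(K)$ acts trivially on $\End(X)/2$. The conjugation of $\O_\Delta$ is nontrivial modulo $2$, so (i) holds.

\smallskip\noindent{\bf Case $A=E\times\Mat_g(E)$.}
The factors have different sizes, so $\End^0(X)=\Q\times B$ with $\dim B=g^2$. Thus $X$ is isogenous to $X'\times Y$, where $\End(X')=\Z$ and $Y$ is supersingular of dimension $g/2$. By Theorem \ref{ssthm}, (iii) holds.

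\smallskip\noindent{\bf Case $A=\Mat_g(E)\times\Mat_g(E)$.}
This is impossible by Theorem \ref{cmthm}.

\smallskip\noindent{\bf Case $A=\Mat_{2g}(E)$.}
Here $X$ is supersingular, and Theorem \ref{ssthm} gives (ii).
\end{proof}

%==========================================================
\section{Permutation Modules and Characters}\label{perm}
%==========================================================
Let $U=\{u_a:a\in\F_q\}$ be the group of translations of $\bP^1(\F_q)$, regarded as a subgroup of $G$ and of $\SL_2(\F_q)$. Its nontrivial characters form two orbits of length $g$ under the stabilizer of $\infty$ in $G$. The Schur multiplier of $G$ has order $2$, except for $q=9$, when it has order $6$.

\begin{lemma}\label{grouplem}
\begin{itemize}
\item[(a)] A subgroup of $\PGL_2(\F_q)$ of order divisible by $q$ either fixes a point of $\bP^1(\F_q)$ or contains $G$. In particular, no proper subgroup of $G$ has index dividing $q-1$.
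\item[(b)] If $G$ has an irreducible projective representation of dimension $d>1$ over $\overline\F_2$, then $d\ge g$ for $q\ne9$, and $d\ge3$ for $q=9$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) We may assume that the subgroup contains $U$. If it moves $\infty$, it is transitive, so it contains all conjugates of $U$. These generate $G$.

(b) For $q\ne9$ the representation lifts to a faithful linear representation of $G$, and so contains an orbit of nontrivial characters of $U$. For $q=9$ the Sylow $2$-subgroup of $G$ is nonabelian, and hence does not embed in $\PGL_2(\overline\F_2)$.
\end{proof}

By (a), the roots of $f$ can be identified with the $G$-set $\bP^1(\F_q)$. The module $X_2$ consists of the sets of roots of even cardinality, modulo complementation. The full symmetric group of the roots acts faithfully on it. Its Brauer character is the number of fixed roots minus $2$.

We need the following parts of the character table of $\SL_2(\F_q)$ \cite[\S38]{Dorn}.
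\begin{itemize}
\item There are two irreducible characters $\xi,\xi'$ of degree $g$. Their restrictions to $U$ are the sums over the two orbits above, and their field of values is $\Q(\sqrt{q^*})$. They vanish on noncentral diagonal matrices, and equal $-1$ on the nontrivial elements of odd order of the nonsplit torus, which is cyclic of order $q+1$. The matrix $-1$ acts as $-1$ in them if $q\equiv1\bmod4$.
\item The irreducible characters $\chi_\theta$ of degree $q-1$ are indexed by characters $\theta$ of the nonsplit torus with $\theta^2\ne1$. On its noncentral elements $\chi_\theta=-\theta-\theta^{-1}$, and $-1$ acts as $\theta(-1)$.
\item The representation induced from the quadratic character of the Borel subgroup is the sum of two irreducible ones of degree $g+1$.
\end{itemize}
Let $W,W'$ be the reductions of $\xi,\xi'$ over $\overline\F_2$. Restriction to $U$ shows that they are simple and not isomorphic.

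\begin{lemma}[cf.\ \cite{Mort}]\label{heartlem}
We have $X_2\otimes\overline\F_2\cong W\oplus W'$. The algebra $\End_G(X_2)$ is $\F_2\times\F_2$ if $q^*\equiv1\bmod8$, and $\F_4$ otherwise. The adjoint involution of the Weil pairing is trivial on it if and only if $q^*>0$.
\end{lemma}
\begin{proof}
The Brauer character of $X_2$ agrees with $\xi+\xi'$, so the composition factors are $W$ and $W'$. The group $\PGL_2(\F_q)$ acts on $X_2$ and interchanges them, so both are submodules. By restriction to $U$, the Frobenius twist fixes $W$ exactly when $2$ is a square in $\F_q$, that is, when $q^*\equiv1\bmod8$. Likewise, $W$ is self-dual exactly when $-1$ is a square in $\F_q$.
\end{proof}

\begin{lemma}\label{ranklem}
The ring $\End_K(X)/2$ embeds in $\End_G(X_2)$, and $\End_K(X)$ is $\Z$ or $\O_\Delta$ with $\Delta\equiv q^*\bmod8$ and $\Delta q^*>0$.
\end{lemma}
\begin{proof}
An endomorphism that kills $X_2$ is divisible by $2$. This gives the embedding, and shows that the rank is at most $2$. If it is $2$, then $\End_K(X)$ is a quadratic ring with reduction $\End_G(X_2)$, so its discriminant satisfies $\Delta\equiv q^*\bmod8$. By positivity, the Rosati involution is the identity if $\Delta>0$, and the conjugation if $\Delta<0$. These differ modulo $2$, so Lemma \ref{heartlem} determines the sign.
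\end{proof}

%==========================================================
\section{Proof of the Auxiliary Theorem}
%==========================================================
Let $H$ be the image of $\Gal(K)$ in $\Aut(T_2(X))$. It is an extension of $G$ by a pro-$2$ group.

\begin{rmk}\label{stable}
Let $V'\subset V$ be a nonzero subspace, stable under a subgroup of $H$ that maps onto $G$. Intersecting $V'$ with the Tate lattice and reducing, we get $W$, $W'$ or $W\oplus W'$. In particular, $\dim V'$ is $g$ or $2g$.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{auxthm}]
The semisimple algebra $A$ acts faithfully on $V$ and is normalized by $H$. So $H$ permutes the set $\mathcal I$ of isotypic components of $V$. In the image of $H$ in $\operatorname{Perm}(\mathcal I)\times G$, choose a minimal subgroup that maps onto $G$. Let $H'\subset H$ be its preimage.

By Remark \ref{stable}, the length of every $H'$-orbit on $\mathcal I$ divides $q-1$. By Lemma \ref{grouplem}(a), every stabilizer maps onto $G$, and by minimality it equals $H'$. Hence there is one component of dimension $2g$, or there are two of dimension $g$.

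Write a component as $V'=U_1\otimes U_2$, with $A$ acting through $\End(U_1)\otimes1$. It remains to prove that one of the $U_i$ has dimension $1$. Suppose not, and put $d=\dim U_1$. By the Skolem--Noether theorem, the group
$$
\widetilde H=\{(h,h_1,h_2)\in H'\times\SL(U_1)\times\GL(U_2):h|_{V'}=h_1\otimes h_2\}
$$
is a central extension of $H'$ by $\mu_d$. It is compact. Its representations $U_i$ are defined over a finite extension of $\Q_2$, because a $2$-adic field has finitely many classes modulo $d$th powers. Choose stable lattices, with reductions $\overline U_i$ over $\overline\F_2$.

The kernel of $\widetilde H\to G$ is the product of a normal pro-$2$ subgroup and the odd part of $\mu_d$. The former acts trivially on the composition factors of $\overline U_i$, and the latter acts on $\overline U_i$ by scalars. So these factors are projective representations of $G$. Since $G$ is perfect, the one-dimensional factors of a given $\overline U_i$ are all isomorphic.

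By Remark \ref{stable} and the Brauer--Nesbitt theorem, $\overline U_1\otimes\overline U_2$ has no repeated composition factor. Therefore each $\overline U_i$ has a factor of dimension greater than $1$. As $\dim V'\le2g$, Lemma \ref{grouplem}(b) leaves only $q=5$, with both $\overline U_i$ irreducible of dimension $2$. An element of order $3$ of $G$ then has three distinct eigenvalues on $\overline U_1\otimes\overline U_2$. But its Brauer character on $X_2$ is $-2$, so it has only two. This is a contradiction.
\end{proof}

%==========================================================
\section{A Finite Group of Quasi-Isogenies}
%==========================================================
In this section and the next, $A$ is one of the last three algebras of Theorem \ref{auxthm}. If $A=E\times\Mat_g(E)$, let $Y\subset X$ be the supersingular isotypic component, which is defined over $K$. Otherwise put $Y=X$. Let $B=\End^0(Y)$, with center $Z$.

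The algebra $B$ is simple. Otherwise $A=\Mat_g(E)\times\Mat_g(E)$, and $X$ would have two distinct isotypic components, both supersingular. We have $[Z:\Q]\le2$. By counting dimensions, the centralizer of $B$ in $\End(V_\ell(Y))$ is $Z\otimes\Q_\ell$ for all $\ell\ne p$.

The idea of producing a finite subgroup of $B^\times$ by the Skolem--Noether theorem comes from \cite{ZarNS}; see also \cite{Elkin,EZ1}. We need it for all $\ell$ simultaneously.

\begin{lemma}\label{Slem}
There is a subgroup $S\subset B^\times$, isomorphic to $G$ or $\SL_2(\F_q)$, with the following properties.
\begin{itemize}
\item[(a)] For each $s\in S$, some element of the commutator subgroup of $\Gal(K)$ acts as $s$ on $V_\ell(Y)$ for all $\ell\ne p$. The action on $Y_2$ gives a surjection $S\to G$.
\item[(b)] The group $S$ is Galois stable. Each $\sigma\in\Gal(K)$ acts on it as conjugation by a lift to $S$ of the image of $\sigma$ in $G$.
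\item[(c)] The character of $S$ on $V_2(Y)$ is $\xi+\xi'$ if $Y=X$, and is $\xi$ or $\xi'$ otherwise.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\Gal(K)\supset\Gamma_1\supset\Gamma_2\supset\Gamma_3$ be the derived series. Each term maps onto $G$. An element $\sigma\in\Gamma_1$ fixes $Z$, so it acts on $B$ as conjugation by some $w_\sigma\in B^\times$. On $V_\ell(Y)$ it acts as $w_\sigma$ times an element of $Z\otimes\Q_\ell$. Hence, for $\sigma,\tau\in\Gamma_1$, the commutator $[\sigma,\tau]$ acts as $[w_\sigma,w_\tau]$ for every $\ell$.

So $\Gamma_2$ acts on all $V_\ell(Y)$ through a single group $S'\subset B^\times$ of elements of reduced norm $1$. This group is finite: it is finite modulo $Z^\times$, and $S'\cap Z^\times$ consists of roots of unity.

By Lemma \ref{heartlem}, $G$ acts faithfully on $Y_2$, so $S'$ maps onto $G$. The kernel is finite and congruent to $1$ modulo $2$, hence has exponent at most $2$ by Minkowski's lemma. Its eigenspaces on $V_2(Y)$ are permuted by $G$. By Remark \ref{stable} and Lemma \ref{grouplem}(a), each of them is fixed. Thus the kernel is central.

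The group $S=[S',S']$ is therefore a perfect central extension of $G$ by a $2$-group, so it is $G$ or $\SL_2(\F_q)$. This proves (a). Being the image of $\Gamma_3$, it is Galois stable. An automorphism of a perfect group is determined by its effect on a central quotient, which gives (b).

By Remark \ref{stable}, (c) can fail only if $Y=X$ and the character is some $\chi_\theta$. The Brauer character of $X_2$ shows that $\theta$ has $2$-power order. Traces of endomorphisms are rational, so this order is $4$, and $q\equiv3\bmod4$.

If $q\equiv3\bmod8$, then $\theta(-1)=-1$. A quaternion subgroup of $S$ of order $8$ makes $V_2(X)$ a vector space over the division algebra $(-1,-1)_{\Q_2}$. Then $4\mid q-1$, which is false.

If $q\equiv7\bmod8$, then $\chi_\theta$ is a rational character of $G$. All irreducible characters of $G$ have Schur index $1$ \cite{Jan}, so $\chi_\theta$ is orthogonal. But $S$ preserves the alternating Weil pairing by (a). This proves (c).
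\end{proof}

\begin{thm}\label{cmthm}
The case $A=\Mat_g(E)\times\Mat_g(E)$ does not occur.
\end{thm}
\begin{proof}
Suppose it does. By Lemma \ref{Slem}(c), $S$ spans $A$. So $B$ is the simple factor of $\Q[S]$ belonging to $\xi$, and $Z=\Q(\sqrt{q^*})$ is a quadratic field. Let $X_0$ be a simple factor of $X$ over $K_a$. The division algebra $\End^0(X_0)$ has degree $d=\dim X_0$ over $Z$.

If $Z$ is real, Albert's classification gives $d\le2$. An elliptic curve has no real quadratic endomorphism algebra, and an absolutely simple surface has no endomorphism algebra of dimension $8$ \cite[\S6]{OortEnd}. So $q\equiv3\bmod4$.

The restriction of $\xi$ to the diagonal subgroup of order $g$ is the regular character, and so contains the trivial character exactly once. Hence $\xi$ has Schur index $1$, and $X_0$ is an elliptic curve with $\End^0(X_0)=Z$. If $p>0$, then $X_0$ is ordinary and $p$ splits in $Z$. In all cases, $q$ is not a power of $p$.

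We claim that $S\subset\Aut(X)$. By Lemma \ref{Slem}(a), $S$ preserves $T_\ell(X)$ for all $\ell\ne p$, and normalizes $\End(X)$. If $p>0$, the map
$$
\End(X)\otimes\Z_p\to\End(X[p^\infty])=\Mat_g(\Z_p)\times\Mat_g(\Z_p)
$$
is injective with torsion-free cokernel, hence bijective by comparison of ranks. The normalizer of $\Mat_g(\Z_p)$ is $\Q_p^\times\GL_g(\Z_p)$, whose elements of finite order lie in $\GL_g(\Z_p)$. This proves the claim.

The group $S$ preserves the Weil pairing, and so the principal polarization. For a hyperelliptic curve, Torelli's theorem identifies the automorphisms of the curve with those of its polarized jacobian \cite{SerTor}. Thus $S$ acts on $C_f$ over $K_a$. Its action on $X_2$ shows that it permutes the roots of $f$ through $S\to G$.

We obtain an embedding $G\subset\PGL_2(K_a)$ under which the stabilizer of a root becomes a group of affine maps. The commutator subgroup of this stabilizer has order $q$ and consists of translations. So $q$ is a power of $p$, a contradiction.
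\end{proof}

%==========================================================
\section{Supersingularity}\label{ss}
%==========================================================
From now on $Y$ is supersingular.

\begin{thm}\label{ssthm}
If $Y\ne X$, then $q$ is an even power of $p$. If $Y=X$, then {\rm(a)}, {\rm(b)} and {\rm(c)} of Theorem \ref{mainthm}{\rm(ii)} hold.
\end{thm}
\begin{proof}
{\em The algebra $\End_K^0(X)$.} Let $\eta\in B$ be the sum of the elements $u_a\in S$ over the nonzero squares $a\in\F_q$, and put $\delta=2\eta+1$. On $\xi$ and $\xi'$ the element $\delta$ acts as two opposite quadratic Gauss sums. So $\delta^2=q^*$, and $\delta$ commutes with $S$. By Lemma \ref{Slem}(b), it is defined over $K$.

If $Y\ne X$, then $\xi$ is rational, so $q$ is a square. If $Y=X$, the centralizer of $S$ in $B$ is $\Q[\delta]\cong D$. It contains $\End_K^0(X)$ by Lemma \ref{Slem}(a), and hence equals it.

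\smallskip
{\em The characteristic.} Let $M$ be the covariant Dieudonn\'e module of $Y$ over $K_a$, with operators $\Fr$ and $\mathsf V$, and put $N=M[1/p]$. All slopes of $N$ are $1/2$. The algebra $B$ acts on $N$ with the same traces as on $V_2(Y)$. The group $\Gal(K)$ acts semilinearly on $M$, commuting with $\Fr$ and $\mathsf V$, and compatibly with its action on $B$.

Assume that $p\nmid q$. Let $N_\pm$ be the eigenspaces of $\delta$ for $\pm\sqrt{q^*}$, with the sign chosen so that $N_+\ne0$. An $S$-stable lattice $\Lambda_+\subset N_+$ is the sum of $g$ eigenlattices of rank one for $U$, which the normalizer of $U$ permutes transitively. So it is unique up to a power of $p$. The same holds in $N_-$.

If $q^*$ is a square in $\F_p$, then $\Fr$ preserves $N_+$, and $\Fr\Lambda_+=p^a\Lambda_+$ with $a\in\Z$. This contradicts the slope $1/2$. So $q^*$ is not a square in $\F_p$, and $\Fr$ interchanges $N_+$ and $N_-$. In particular $Y=X$, which proves the first assertion of the theorem.

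Suppose that $q^*$ is not a square in $K$ either. Then some $\sigma\in\Gal(K)$ interchanges $N_+$ and $N_-$. The lattice $\Lambda_-=\sigma\Lambda_+$ is $S$-stable. We have $\sigma^2\Lambda_+=p^c\Lambda_+$, and $c=0$ because $\sigma^2$ preserves $M\cap N_+$. Write $\Fr\Lambda_+=p^a\Lambda_-$. Applying $\sigma$ gives $\Fr\Lambda_-=p^a\Lambda_+$, and the slope is again an integer. This proves (b).

\smallskip
{\em The embedding problem.} Let $Y=X$ and $q\equiv1\bmod4$, so that $S\cong\SL_2(\F_q)$ contains $-1$. The component $V_\xi\subset V$ is an eigenspace of $\delta$, so it is Galois stable. The Rosati involution fixes $\delta$, so the Weil pairing is nondegenerate on $V_\xi$.

By Lemma \ref{Slem}(b) and Schur's lemma, each $\sigma\in\Gal(K)$ acts on $V_\xi$ as $e_\sigma s_\sigma$, where $e_\sigma\in E^\times$ and $s_\sigma\in S$ lifts the image of $\sigma$ in $G$. Then $e_\sigma^2$ is the value of the cyclotomic character. This character factors through $\Gal(\F_p)\cong\widehat\Z$, where it has a continuous square root $\psi$ sending the Frobenius to $\sqrt p\in E$. So
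$$
\sigma\mapsto\psi(\sigma)^{-1}e_\sigma s_\sigma=\pm s_\sigma
$$
is a continuous homomorphism $\Gal(K)\to S$ lifting $\Gal(K)\to G$. It is onto because $S\to G$ does not split. This proves (c).

\smallskip
{\em The ring $\End_K(X)$ for $q=5$.} The order $\Z[\eta]\cong\O_5$ is maximal, and $\eta$ preserves every $T_\ell(X)$ with $\ell\ne p$. It suffices to prove that $\eta M\subset M$.

Over $K_a$, the surface $X$ is the square of a supersingular elliptic curve, or the quotient of such a square by $\alpha_p$ \cite{OortProd}. It follows that $\Lambda=\Fr^{-1}(\Fr M+\mathsf VM)$ is the Dieudonn\'e module of such a square, and $\Fr\Lambda\subset M\subset\Lambda$.

The stabilizer of $\Lambda$ in $B\otimes\Q_p$ is a Galois stable maximal order, so $S$ normalizes it. An element of finite order in this normalizer is a unit of the order. Hence $S$ acts on the plane $\Lambda/\Fr\Lambda$. The action is nontrivial since $-1\in S$, and is therefore irreducible since $S$ is perfect. So $\eta$ acts on this plane as a scalar, and preserves $M$.
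\end{proof}

%==========================================================
\section{The Converse in Genus Two}\label{conv}
%==========================================================
\begin{lemma}\label{jaclem}
Let $X$ be a principally polarized abelian surface over $K$. Suppose that $\Gal(K)$ acts on $X_2\cong\F_4^2$ with image $\SL_2(\F_4)\cong\A_5$. Then $X=J(C_f)$ for an irreducible sextic $f\in K[x]$ with splitting field $K(X_2)$.
\end{lemma}
\begin{proof}
If $X$ were geometrically a polarized product, $\Gal(K)$ would permute the two elliptic factors and have solvable image. So, by Weil's theorem, a theta divisor over the separable closure is a smooth curve of genus $2$ with jacobian $X$. This curve descends to $K$ by Torelli's theorem \cite{SerTor}. An intransitive action of $\A_5$ on the six Weierstrass points would contain a $3$-cycle, which fixes a nonzero element of $X_2$. No element of order $3$ of $\SL_2(\F_4)$ does so.
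\end{proof}

The next proof twists a family of Moret-Bailly \cite{MB}. The automorphism groups of these families over $\overline\F_p$, including the primes for which $\A_5$ appears, were found by Katsura--Oort \cite{KO} and Ibukiyama \cite{Ibu}. We construct directly what we need.

\begin{proof}[Proof of Theorem \ref{convthm}{\rm(a)}]
The conditions are necessary by Theorem \ref{mainthm}. Assume that they hold. Put $S=\SL_2(\F_5)$, and let $\rho:\Gal(K)\to S$ be a surjection whose reduction modulo $\pm1$ cuts out $L$.

Let $p=5$. By Hilbert's Theorem 90, $\rho(\sigma)=c^{-1}\sigma(c)$ for an invertible matrix $c$ over the separable closure. The six points $c\,\bP^1(\F_5)$ are the roots of an irreducible sextic with splitting field $L$. Its curve is geometrically $y^2=x^5-x$, which is supersingular.

Now let $p\equiv\pm2\bmod5$, so that $p$ is inert in $D=\Q(\sqrt5)$. Let $\mathcal E$ be an elliptic curve over $\F_{p^2}$ with Frobenius $-p$, and put $\H_p=\End^0(\mathcal E)$. The algebra $\H_p\otimes D\subset\Mat_2(\H_p)$ is ramified only at the two real places of $D$. So it is isomorphic to $(-1,-1)_D$ and contains the binary icosahedral group $S$. Hence $S$ acts on a surface $Y$ that is isogenous to $\mathcal E^2$ over $\F_{p^2}$. So does $\O_5=\Z[s+s^{-1}]$, where $s\in S$ has order $5$.

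Let $\mu$ be an $S$-invariant polarization of $Y$ of least degree. Its Rosati involution fixes $\O_5$. Every maximal ideal of $\O_5$ has a totally positive generator $\pi$. The kernel of $\mu$ does not contain $Y[\pi]$, since otherwise $\mu\pi^{-1}$ would be an invariant polarization of smaller degree.

A nontrivial two-dimensional representation of a perfect group is absolutely irreducible. This applies to the $\O_5/\pi$-plane $Y[\pi]$ when $\pi$ lies over a prime $\ell\ne p$, because the kernel of reduction modulo $\pi$ is a pro-$\ell$ group. So $\ker\mu$ has $p$-power order, and is infinitesimal.

It also applies to $\Lie(Y)$ and $\Lie(Y^{(p)})$, because $-1\in S$. The $p$-operation on $\Lie(Y)$ is nilpotent and equivariant, hence zero. Thus the Frobenius kernel $Y[\Fr]$ is $\alpha_p^2$, and $Y[\Fr^2]=Y[p]$. By irreducibility, a nonzero $S$-stable infinitesimal subgroup either equals $Y[\Fr]$ or contains $Y[\Fr^2]$. Therefore $\ker\mu$ is $0$ or $Y[\Fr]$.

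Let $(Y',\mu')$ be the twist of $(Y,\mu)$ over $K$ by $\rho$. If $\ker\mu=0$, put $X=Y'$. Otherwise a $K$-line in $\Lie(Y')$ gives a subgroup of order $p$ of $\ker\mu'$, and we let $X$ be the quotient. A subgroup of prime order is isotropic, so $\mu'$ descends to a principal polarization of $X$ \cite[\S23]{Mum}, \cite{MB}.

The points of $Y_2$ are rational over $\F_{p^2}$. So $\Gal(K)$ acts on $X_2\cong Y'_2$ through $\rho$ followed by $S/\{\pm1\}\cong\SL_2(\F_4)$. Lemma \ref{jaclem} gives the required sextic.

Finally, under (1) we have seen that $S\subset\SL_2(K)$. The field $K(x,y)^S$ is purely transcendental over $K$. Indeed, $K(x/y)^S$ is rational by L\"uroth's theorem, and the line $K(x/y)\,y^2$ has an invariant generator by Theorem 90. If $K$ is global, Hilbert's irreducibility theorem now gives extensions of $K$ with group $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convthm}{\rm(b)}]
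In this proof the word ``ordinary'' is to be ignored when $p=0$. For $R=\Z$, Hilbert's theorem gives a sextic over a global field with symmetric Galois group and ordinary jacobian. The endomorphism ring is $\Z$ by \cite{ZarCM}, and we pass to the fixed field of a transitive $\A_5$.

Let $R=\O_\Delta$ have conductor $c$ in the maximal order $\O$. Then $c$ is odd and $\O/2=\F_4$. Let $c_0$ be the prime-to-$p$ part of $c^2$, with $c_0=c^2$ if $p=0$.

We use the following theorem \cite{Rap}, \cite[\S2]{DP}. For $n\ge3$ invertible in the ground field, the moduli space of abelian surfaces with an action of $\O$, an $\O$-linear principal polarization and a symplectic level $n$ structure is geometrically irreducible, and its ordinary locus is dense. Take $n$ prime to $2c$, and apply Hilbert's theorem to the covering of level $n$ by level $2c_0n$. We get an ordinary such surface $Y$ over a global field $K_0$, whose Galois image on $Y_{2c_0}$ is $\SL_2(\F_4)\times\SL_2(\O/c_0)$.

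If $p>0$, the $p$-adic Tate module of the \'etale part of $Y[p^\infty]$ is free of rank one over $\O\otimes\Z_p$. So in all cases $K_1=K_0(Y_{c^2})$ is abelian over $K_0(Y_{c_0})$, and $\Gal(K_1)$ still has image $\SL_2(\F_4)$ on $Y_2$.

We now modify $Y$ at the primes $\ell\mid c$. Let $^\vee$ denote the trace dual. For $\ell\ne p$, identify $T_\ell(Y)$ with $(\O\oplus\O^\vee)\otimes\Z_\ell$, with the form $\operatorname{Tr}(xy'-x'y)$, and replace it by the self-dual lattice $(R\oplus R^\vee)\otimes\Z_\ell$. For $\ell=p$, the group $Y[p^\infty]$ is, over the perfect closure, the product of its \'etale part and the dual of that part. Replace the lattice $\O\otimes\Z_p$ of the \'etale part by $R\otimes\Z_p$, and change the other factor dually.

The result is a principally polarized surface $X$, which is the quotient of $Y$ by a subgroup scheme of $Y[c^2]$. It is defined over a finite purely inseparable extension $K$ of $K_1$, and $X_2\cong Y_2$. By Lemma \ref{jaclem}, $X=J(C_f)$ with $f$ irreducible and $\Gal(f)\cong\A_5$. It is not supersingular, so Theorem \ref{mainthm} gives $\End^0(X)=\O\otimes\Q$. The elements of this field that preserve all the new lattices form $R$.
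\end{proof}

%==========================================================
\section{A Correspondence}\label{corr}
%==========================================================
The endomorphism below comes from a double coset, like those of Mestre \cite{Mes} and Ellenberg \cite{Ell}. The operator behind it is Paley's conference matrix, and the passage from $\phi$ to $C_f$ is an instance of Katz's middle convolution \cite{Katz}.

\begin{thm}\label{corrthm}
Let $\Omega$ be an algebraically closed field whose characteristic is $0$ or divides $q$. Let $P,Q\in\Omega[x]$ be coprime, with $\deg P=q+1>\deg Q$. Assume that $f=P-TQ$ is separable with Galois group $G$ over $K=\Omega(T)$. If $q\equiv3\bmod4$, assume also that every fiber of $\phi=P/Q$ has a point of odd ramification index. Then $J(C_f)$ has an endomorphism $\delta\notin\Z$ with $\delta^2=q^*$.
\end{thm}
\begin{proof}
Put $u=\phi(x)$. The field $\Omega(u)$ has cohomological dimension $1$, so the Galois closure of $\Omega(x)/\Omega(u)$ lies in an extension $\mathcal F/\Omega(u)$ with group $\SL_2(\F_q)$. The subfield $\Omega(x)$ corresponds to the stabilizer of a line $\F_qv_0\subset\F_q^2$. Let $\chi$ be the quadratic character of $\F_q^\times$. Applied to the eigenvalue on $v_0$, it defines a character of this stabilizer, and so a quadratic extension $\Omega(x,\sqrt h)$ with $h\in\Omega(x)$.

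\smallskip
{\em Step 1: $\dv h\equiv\phi^*\Sigma\bmod2$ for a finite set $\Sigma\subset\bP^1(\Omega)$.} Let $I\subset\SL_2(\F_q)$ be an inertia group at a point $b$, with image $\bar I$ in $G$. The points over $b$ correspond to the $I$-orbits of lines, and the ramification index is the length of the orbit. The function $h$ has odd order at such a point exactly when some element of $I$ has a nonsquare eigenvalue on a line of the orbit. We must show that this happens for no orbit, or precisely for the orbits of odd length.

If $\bar I$ has odd order, then all orbits have odd length, and $I$ is $I_0$ or $\pm I_0$ with $I_0$ of odd order. The assertion is then clear. This covers $q\equiv3\bmod4$, since then the point stabilizers in $G$ have odd order, and some orbit has odd length.

Let $q\equiv1\bmod4$, and let $\bar I$ have even order. Then $\bar I$ has a fixed point. Indeed, either it is cyclic and lies in a split torus, because $(q+1)/2$ is odd, or it has a nontrivial normal $p$-subgroup. So, up to conjugacy, $\bar I$ is the semidirect product of a group of translations and a diagonal cyclic group of even order.

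The orbits of $\infty$ and of $0$ have odd length, and a diagonal generator has mutually inverse eigenvalues on these two lines. All other orbits are regular, hence of even length, and on them only the square eigenvalues $\pm1$ occur. This proves Step 1.

\smallskip
{\em Step 2: a Galois covering of $C_f$.} The set $\Sigma$ has odd cardinality. Otherwise $h$ would lie in $\Omega(u)$ up to a square, and the perfect group $\SL_2(\F_q)$ would have a quotient of order $2$. So there is $r\in K_a(u)$ with $\dv r\equiv\Sigma+(T)\bmod2$. On the $x$-line we have $\dv(hr)\equiv\phi^*(T)\equiv\dv f\bmod2$. Hence $K_a(C_f)=K_a(x,\sqrt{hr})$.

Let $\cY$ be the curve with function field $K_a\mathcal F(\sqrt r)$. It is Galois over the $u$-line, with group $\Gamma=\SL_2(\F_q)\times\{\pm1\}$. The map $\pi:\cY\to C_f$ is the quotient by the group $\Gamma_0$ of pairs $(\gamma,\chi(a))$ with $\gamma v_0=av_0$.

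For $v=\gamma v_0$ put $\pi_v=\pi\circ\gamma^{-1}$. This depends only on $v\in\F_q^2\setminus\{0\}$. If $a$ is a square, then $\pi_{av}=\pi_v$. Otherwise $\pi_{av}$ is $\pi_v$ followed by the hyperelliptic involution.

\smallskip
{\em Step 3: the endomorphism.} Write $[v,v']=\det(v,v')$. For $y\in\cY$, the divisor $\sum_{[v_0,v']=1}\pi_{v'}(y)$ is unchanged when $y$ is moved by $\Gamma_0$. So it depends only on $\pi(y)$, and defines an endomorphism $\delta$ of $J(C_f)$. As maps of jacobians,
$$
\pi_{av}=\chi(a)\pi_v,\qquad \delta\pi_v=\sum_{[v,v']=1}\pi_{v'}.
$$
The equations $[v,v']=[v',v'']=1$ have one solution $v'$ if $v''\notin\F_qv$, have $q$ solutions if $v''=-v$, and have none otherwise. Hence
$$
\delta^2\pi_v=q\,\pi_{-v}+\sum_{v''\notin\F_qv}\pi_{v''}=q^*\pi_v,
$$
and $\delta^2=q^*$.

\smallskip
{\em Step 4: $\delta\notin\Z$.} We may assume that $q$ is a square. The symbols $e_v$, subject to $e_{av}=\chi(a)e_v$, span the representation induced from $\chi$. On it the operator $e_v\mapsto\sum_{[v,v']=1}e_{v'}$ has square $q$ and trace $0$. Its eigenspaces are therefore the two irreducible constituents $\tau_\pm$, of degree $g+1$. Let $\epsilon$ be the character of $\sqrt r$. By Frobenius reciprocity, the multiplicity of the eigenvalue $\pm\sqrt q$ of $\delta$ on $H^1(C_f,E)$ is that of $\rho=\tau_\pm\otimes\epsilon$ in $H^1(\cY,E)$.

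For a Galois covering of $\bP^1$, the multiplicity in $H^1$ of a nontrivial irreducible representation $\rho$ is
$$
m(\rho)=\sum_ba_b(\rho)-2\dim\rho,
$$
where $a_b$ is the Artin conductor \cite[Ch.~VI, \S4]{SerLF}. Let $b_0$ be a branch point of $\phi$. Define $\rho_0$ in the same way as $\rho$, but with $b_0$ in place of $T$ in the choice of $r$.

The conductors of $\rho$ and $\rho_0$ agree away from $T$ and $b_0$. At $T$ they are $g+1$ and $0$. At $b_0$ the Swan conductors agree, and inertia does not act by scalars, so $a_{b_0}(\rho_0)\le a_{b_0}(\rho)+g$. Thus $m(\rho)>m(\rho_0)\ge0$, and both eigenvalues occur.
\end{proof}

\begin{rmk}\label{orderrmk}
Suppose in addition that outcome (i) of Theorem \ref{mainthm} holds. Then $\End(J(C_f))$ is a quadratic order of odd discriminant that contains $\Z[\delta]$. Hence $\O_{q^*}\subset\End(J(C_f))\subset D$.
\end{rmk}

%==========================================================
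\section{Examples in Characteristic Zero}
%==========================================================
\begin{proof}[Proof of Theorem \ref{exthm}{\rm(a)}]
By Remark \ref{orderrmk}, it suffices to find $\phi\in\C(x)$ as in Theorem \ref{corrthm}. For $q=5$ and $13$ we take the modular covering $X_0(q)\to X(1)$. For $q=7$ we take its pullback to the line with coordinate $\sqrt{j-1728}$, whose ramification indices are $1$, $3$ and $7$. Klein's formulas \cite{Klein} give
\begin{align*}
q=5:\quad f&=(x^2+10x+5)^3-Tx,\\
q=7:\quad f&=x^8+14x^6+63x^4+70x^2-7-Tx,\\
q=13:\quad f&=(x^2+5x+13)(x^4+7x^3+20x^2+19x+1)^3-Tx.
\end{align*}

Every triple in $\F_q^3$ is the triple of traces of three elements of $\SL_2(\F_q)$ with product $1$ \cite{Mac}. So for the remaining $q$ there are elements of $G$ with product $1$ and the following orders. The index of an element is $q+1$ minus the number of its cycles.
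$$
\begin{array}{c|cccc}
q&9&17&25&29\\ \hline
\text{orders}&2,4,5&2,3,8&2,3,12&2,3,7\\
\text{indices}&4,6,8&8,12,14&12,16,22&14,20,24
\end{array}
$$
For $q=37$ take the orders $2,3,9$, with indices $18,24,32$. By Dickson's list of the subgroups of $G$, each of these triples generates $G$. In each case the indices add up to $2q$. Riemann's existence theorem and the Riemann--Hurwitz formula now give a covering of degree $q+1$ and genus $0$ with group $G$.
\end{proof}

%==========================================================
\section{Examples in Positive Characteristic}\label{pos}
%==========================================================
\begin{proof}[Proof of Theorem \ref{exthm}{\rm(b)}]
Put $\Omega=\overline\F_p$, write $f=P-Tx$, and let $\phi=P/x$. Since $P(0)\ne0$, the function $\phi$ has degree $q+1$, with poles of orders $1$ and $q$. So $f$ is irreducible and separable, and $q$ divides the order of $\Gal(f)$.

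\smallskip
{\em An auxiliary curve.} We define a curve $\Phi(z,a)=0$, a group $\mathcal D$ acting on it, and $\mathcal D$-invariant functions $x,u$ with $u=\phi(x)$.

For $q\equiv3\bmod4$ put
$$
\Phi=z^{q+1}-az+1,\qquad x=z^k,\qquad u=a^k.
$$
Let $\mathcal D$ consist of the maps $(z,a)\mapsto(\zeta z,\zeta^{-1}a)$ with $\zeta^k=1$. We have $xu=(az)^k=(x^m+1)^k$.

For $q\equiv1\bmod4$ put $k=g+1$, which is odd, and
$$
\Phi=z^{q+1}+az^q-z/a+1,\qquad x=z^g(z+a),\qquad u=a^k+a^{-k}.
$$
Let $\mathcal D$ be generated by $(z,a)\mapsto(-1/z,1/a)$ and the maps $(z,a)\mapsto(\zeta z,\zeta a)$ with $\zeta^k=1$. With $\beta=z/a$ and $\beta'=-1/\beta$, the equation $\Phi=0$ reads
$$
x=z^k(1-\beta')=z^{-k}(\beta-1).
$$
So $x$ is invariant, and
$$
x^2=\beta+\beta',\qquad xa^{-k}=\beta^{g+1}+\beta^g,\qquad xa^k=\beta'^{\,g+1}+\beta'^{\,g}.
$$
Hence $xu=L_{g+1}(x^2)+L_g(x^2)$.

\smallskip
{\em The Galois group.} In both cases $\Phi$ is separable in $z$ for every $a\ne0$, and it expresses $z^q$ as an invertible fractional linear function of $z$. So the cross-ratios of its $q+1$ roots lie in $\F_q$, and the set of roots is projectively equivalent to $\bP^1(\F_q)$.

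Let $a$ be transcendental. Its conjugates over $\Omega(u)$ form one $\mathcal D$-orbit. So the values of $x$ at the roots of $\Phi$ form a Galois stable set of roots of the irreducible polynomial $P(x)-ux$. Thus $z\mapsto x$ is a bijection between the two sets of roots.

Given $\sigma\in\Gal(\Omega(u))$, choose $d\in\mathcal D$ that takes $\sigma a$ back to $a$. Under our bijection, $\sigma$ acts as $z\mapsto d(\sigma z)$, which preserves cross-ratios. So $\Gal(f)\subset\PGL_2(\F_q)$. It contains $G$ by Lemma \ref{grouplem}(a).

The bijection also identifies the curve $\Phi=0$, which is \'etale over $a\ne0,\infty$, with the normalized pullback of $\phi$ to the $a$-line. For $q\equiv3\bmod4$, it follows that the only finite branch point of $\phi$ is $0$, where inertia is generated by a product of $k$-cycles.

For $q\equiv1\bmod4$, the finite branch points are $\pm2$. There inertia acts as $z\mapsto-1/z$ acts on the roots of $\Phi(z,\pm1)$. This involution fixes exactly the two roots $\pm\sqrt{-1}$, so it is a product of $g$ transpositions.

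All these permutations are even. So the sign character is unramified on the affine line, hence trivial, and $\Gal(f)=G$. Theorem \ref{corrthm} applies. By Remark \ref{orderrmk}, it remains to exclude outcomes (ii) and (iii) for $X=J(C_f)$.

\smallskip
{\em The case $q\equiv1\bmod4$.} At $T=2$ the polynomial $f$ has $g$ double roots and two simple ones. So $C_f$ degenerates to a rational curve with $g$ nodes, and $X$ has purely toric reduction. A supersingular factor would have potentially good reduction, so there is none.

\smallskip
{\em The case $q\equiv3\bmod4$.} Here $q$ is not a square, and $m\ge4$. Suppose that $X$ is supersingular. Put $T=s^k$ and $I=\Gal(\Omega((s)))$. By Hensel's lemma, $z^{q+1}-sz+1$ splits over $\Omega((s))$, and hence so does $f$. By Lemma \ref{Slem}(b),(c), $I$ acts by scalars on each of the two $g$-dimensional $S$-components of $V$.

We use the standard fact that $\dim V^I$ is at least twice the sum of the geometric genera of the components of the special fiber of a regular model \cite[\S\S9.2, 9.5]{BLR}. The reduction $y^2=(x^m+1)^k$ has geometric genus $m/2-1>0$. So $V^I\ne0$, and therefore $\dim V^I\ge g$.

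Now consider the quadratic twist $y^2=s^{-k}f(x)$. For each of the $m$ roots $\alpha$ of $x^m+1$, the substitution $x=\alpha+sx_1$ gives the reduction
$$
y^2=(m\alpha^{m-1}x_1)^k-\alpha,
$$
of genus $(k-1)/2>0$. So $I$ acts through its quadratic character on a subspace of $V$ of dimension at least $m(k-1)>g$. This contradicts $\dim V=2g$.
\end{proof}

\begin{eg}\label{roquette}
For $k=1$, the computation of the Galois group of $(x^m+1)^k-Tx$ is valid for every odd $q$. It shows that $x^{q+1}-Tx+1$ has group $G$ over $\overline\F_p(T)$ when $p\mid q$, a result of Serre and Abhyankar \cite{Abh}. The curve is geometrically $y^2=x^q-x$. This is a quotient of the Hermitian curve, hence supersingular.
\end{eg}

\begin{eg}
The possibility of supersingular examples over $\F_9(T)$ is raised in \cite{Elkin}. An explicit one is
$$
y^2=x^6+x^3-Tx-1.
$$
The sextic is the reduction of $(x^2+10x+5)^3-Tx$, so its group lies in $\PGL_2(\F_5)$. Its discriminant $-T^6$ is a square in $\F_9(T)$. The group is transitive, and ramification at $T=\infty$ shows that its order is divisible by $5$. So it is $\A_5$. The Cartier--Manin matrix is strictly triangular, so the jacobian has $3$-rank zero and, being a surface, is supersingular.
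\end{eg}

\end{document}
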